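\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm b}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}^{\Z}}
\newcommand{\uCM}{\underline{\mathsf{CM}}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\moduleCategory}{\mathsf{mod}}
\renewcommand{\mod}{\moduleCategory}
\DeclareMathOperator{\proj}{\mathsf{proj}}
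\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\qgr}{\mathsf{qgr}}
\DeclareMathOperator{\add}{\mathsf{add}}
\numberwithin{equation}{section}

\begin{document}
\title{Tilting theory for Gorenstein rings in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C14, 16G50, 16E35, 18G80}
\keywords{Cohen-Macaulay module, Gorenstein ring, singularity category, silting object, tilting object, $a$-invariant}

\begin{abstract}
Let $R=\bigoplus_{i\ge0}R_i$ be a commutative graded Gorenstein ring such that $R_0$ is a field, and let $a$ be its $a$-invariant. Buchweitz, Iyama and Yamaura determined when the stable category $\uCM_0^{\Z}R$ of graded Cohen-Macaulay modules which are locally free on the punctured spectrum has a silting or tilting object, provided that $\dim R=1$.

We treat the case $\dim R=2$, for arbitrary fields, gradings and singularities. We prove that $\uCM_0^{\Z}R$ has a silting object if and only if $R_a=0$, that is, $\Proj R$ has arithmetic genus zero. The same condition characterizes the existence of a tilting object if $a\ge-1$, and also if $R$ is normal, in which case we obtain a full strong exceptional collection. For $a\le-2$ we find two further obstructions to tilting, and we settle the problem when $R$ has a non-zero-divisor of degree one.
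\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $R=\bigoplus_{i\ge0}R_i$ be a commutative graded Gorenstein ring such that $R_0$ is a field. By a theorem of Buchweitz \cite{Bu}, the stable category $\uCM^{\Z}R$ of graded maximal Cohen-Macaulay (CM) modules is equivalent to the singularity category
\[\Dsg(R)=\Db(\mod^{\Z}R)/\Kb(\proj^{\Z}R).\]
The CM modules which are locally free on the punctured spectrum form a thick subcategory $\uCM_0^{\Z}R$, which has a Serre functor. A tilting object identifies this subcategory with the perfect derived category of a finite dimensional algebra. This motivates the following problem.

\begin{problem}\cite[Problem 1.1]{BIY}\label{problem}
For which $R$ does $\uCM_0^{\Z}R$ have a tilting (respectively, silting) object?
\end{problem}

In dimension zero, a tilting object always exists by work of Yamaura \cite{Ya}. In dimension one, Buchweitz, Iyama and Yamaura \cite{BIY} proved that a silting object always exists, and that a tilting object exists precisely when $R$ is regular or has non-negative $a$-invariant. Their theorem was extended to Artin-Schelter Gorenstein algebras of dimension one in \cite{IKU}, and made more explicit for hypersurfaces in \cite{IL}.

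In higher dimension, the existence results known to us concern particular families (see the survey \cite{I}). These include simple surface singularities \cite{GL2,KST1}, quotient singularities \cite{IT}, and classes of normal surface singularities with $a$-invariant one \cite{KST2,LP}. In the opposite direction, G\'elinas \cite{Ge} proved that a standard graded isolated singularity of dimension at least two over an algebraically closed field must have negative $a$-invariant if there is a tilting object. In characteristic zero he also settled the tilting problem for the complete intersections in this class.

In this paper we study Problem \ref{problem} for all rings of dimension two. The deciding invariant is the homogeneous component $R_a$, where $a$ is the $a$-invariant. By local duality it is dual to $H^1(\Proj R,\mathcal{O})$. Our main results can be summarized as follows.

\begin{theorem}\label{summary}
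Let $R=\bigoplus_{i\ge0}R_i$ be a Gorenstein ring of dimension two such that $R_0$ is a field, and let $a$ be its $a$-invariant.
\begin{enumerate}[\rm(a)]
\item $\uCM_0^{\Z}R$ has a silting object if and only if $R_a=0$.
\item Assume that $a\ge-1$ or that $R$ is normal. Then $\uCM_0^{\Z}R$ has a tilting object if and only if $R_a=0$.
\item Assume that $R$ has a non-zero-divisor of degree one. Then $\uCM_0^{\Z}R$ has a tilting object if and only if either $R$ is regular or $\dim_{R_0}R_{-a-1}=1$.
\end{enumerate}
\end{theorem}

Thus the silting problem is solved completely in dimension two. The tilting problem is solved except for certain non-normal rings with $a\le-2$, which we specify at the end of the next subsection.

\subsection{Our results}
We consider the following conditions.
\begin{itemize}
\item[(R1)] $R=\bigoplus_{i\ge0}R_i$ is a commutative noetherian graded Gorenstein ring, and $k:=R_0$ is a field.
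\item[(R2)] $\dim R=2$.
\end{itemize}
Under (R1), put $d:=\dim R$. The \emph{$a$-invariant} $a$ is defined by $\Ext^d_R(k,R(a))\simeq k$. We fix a minimal presentation
\[R=S/I,\qquad S=k[x_1,\ldots,x_e],\qquad I\subseteq(S_{>0})^2,\]
with homogeneous variables $x_i$. A \emph{relation} of $R$ is a member of a minimal homogeneous generating set of $I$.

We begin with two obstructions which are valid in higher dimension as well.

\begin{theorem}\label{obstruction}
Under the setting (R1), the following holds.
\begin{enumerate}[\rm(a)]
\item If $d\ge2$ and $\uCM_0^{\Z}R$ has a silting object, then $R_a=0$.
\item If $a<0$ and $\uCM_0^{\Z}R$ has a tilting object, then the degree $h$ of each relation of $R$ satisfies $(d-1)h\ge-2a$.
\end{enumerate}
\end{theorem}

Part (a) extends the obstruction of G\'elinas to silting objects, and removes the assumptions on the field, the grading and the singularities. For $d=1$, part (b) is the non-existence statement in \cite[Theorem 1.6(c)]{BIY}, and our proof is modelled on the one given there.

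In the rest of this subsection we assume (R1) and (R2). Choose an integer $L>\max\{a,0\}$ such that $R_L$ contains a regular sequence $f_1,f_2$. This is possible by taking powers of a homogeneous system of parameters. Put
\[s:=a+2L,\qquad J:=\{2a+r(2L+1)+\epsilon L\mid 0\le r<L,\ \epsilon\in\{0,1\}\}.\]
We need only the following properties of $J$: its minimum is $2a$, distinct elements differ by more than $a$, and each residue class modulo $L$ contains two elements of $J$ with difference $L$.

Our silting and tilting objects are \emph{universal extensions} of explicit sequences of objects, in the sense of Proposition \ref{universal}. We first state the result on the geometric side. Let $\qgr R$ be the quotient of $\mod^{\Z}R$ by the modules of finite length. Let $\per(\qgr R)$ be the thick subcategory of $\Db(\qgr R)$ generated by all $R(j)$.

\begin{theorem}\label{geometric}
Under the setting (R1) and (R2), $\per(\qgr R)$ has a silting object if and only if $R_a=0$. In this case, the universal extension of $(R(j))_{j\in J}$ is a tilting object.
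\end{theorem}

Tilting bundles were constructed for weighted projective lines in \cite{GL1}, and for projective schemes of dimension one with $H^1(\mathcal{O})=0$ in \cite{VdB}. Theorem \ref{geometric} allows stabilizers, singularities and nilpotents at the same time.

On the algebraic side we use the modules of finite length
\[N_j:=R(j)/R(j)_{>0}\qquad(j\ge0),\]
regarded as objects of $\uCM_0^{\Z}R$ through Buchweitz's equivalence. Such truncations were used in \cite{Ya,LZ,BIY}. In dimension two they have extensions among themselves, and it is essential to select a sparse family of them.

\begin{theorem}\label{nonnegative}
Under the setting (R1) and (R2), assume that $a\ge0$ and $R_a=0$.
\begin{enumerate}[\rm(a)]
\item The universal extension $M$ of $(N_j)_{j\in\{0,\ldots,a-1\}\cup J}$ is a tilting object in $\uCM_0^{\Z}R$.
\item Its endomorphism algebra $\Gamma$ is a finite dimensional Iwanaga-Gorenstein $k$-algebra, and $\uCM_0^{\Z}R\simeq\Kb(\proj\Gamma)$.
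\end{enumerate}
\end{theorem}

If $a<0$, then $R_a=0$ holds trivially. In this case we call a variable $x_i$ \emph{small} if $\deg x_i<-a$. There is no small variable if $a=-1$.

\begin{theorem}\label{negative}
Under the setting (R1) and (R2), assume that $a<0$.
\begin{enumerate}[\rm(a)]
\item The universal extension of $(N_j)_{0\le j<s}$ is a silting object in $\uCM_0^{\Z}R$.
\item If $R$ is not regular and $\uCM_0^{\Z}R$ has a tilting object, then the following conditions hold.
\begin{itemize}
\item[(T1)] Each relation of $R$ has degree at least $-2a$.
\item[(T2)] Each monomial of degree $-a$ in $S$ is a power of one variable.
\end{itemize}
\item $\uCM_0^{\Z}R$ has a tilting object in each of the following cases.
\begin{enumerate}[\rm(i)]
\item There is no small variable.
\item There is exactly one small variable, and it is a non-zero-divisor in $R$.
\item There is exactly one small variable, $R$ is a hypersurface, and (T1) holds.
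\end{enumerate}
\end{enumerate}
\end{theorem}

The two conditions in (b) have different origins. Condition (T1) controls the growth of the powers of the Serre functor. A failure of (T2) produces a non-zero natural transformation from the identity to a negative shift.

For normal rings we obtain the following counterpart of \cite[Corollary 1.5]{BIY}. As there, the endomorphism algebra of an exceptional object may be a division algebra.

\begin{corollary}\label{normal}
Under the setting (R1) and (R2), assume that $R$ is normal. Then the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $R_a=0$.
\item $\uCM^{\Z}R$ has a full strong exceptional collection.
\item $\uCM^{\Z}R\simeq\Db(\mod\Gamma)$ for a finite dimensional $k$-algebra $\Gamma$ of finite global dimension.
\end{enumerate}
\end{corollary}

Over the complex numbers, a full exceptional collection can be obtained under (a) from \cite{GL1} and Orlov's theorem \cite{O}. The point of (b) is that the collection can be chosen strong for every value of $a$.

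We do not decide whether a tilting object exists in the following remaining case: $a\le-2$, the ring $R$ is not normal and satisfies (T1) and (T2), and either there are at least two small variables, or the unique small variable is a zero-divisor and $R$ is not a hypersurface.

\medskip\noindent
{\bf Conventions }
We write $D$ for the graded $k$-dual, and $X(j)_i=X_{i+j}$. For graded modules, $\Ext^n_R(X,Y)_0$ is the extension group in the category of graded modules. For an interval $\mathbb{I}\subseteq\Z$, we denote by $\mod^{\mathbb I}R$ the category of finitely generated graded modules concentrated in degrees in $\mathbb I$, and by $X_{\mathbb I}$ the subquotient $\bigoplus_{i\in\mathbb I}X_i$ of $X$. Sequences indexed by integers are ordered increasingly. Numbered references to \cite{BIY} follow its arXiv version.

\section{Examples}

\subsection{Hypersurface singularities}
Let $R=k[x,y,z]/(f)$, where $f\neq0$ is homogeneous of degree $h$ and has no linear terms. Then $a=h-\deg x-\deg y-\deg z$, and $R_a=k[x,y,z]_a$ since $a<h$. Hence a silting object exists if and only if there is no monomial of degree $a$. This condition depends only on the degrees.

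For instance, let $p,q,r\ge2$ be pairwise coprime, $(\deg x,\deg y,\deg z)=(qr,pr,pq)$ and $h=pqr$. Then $a\ge-1$. A monomial $x^iy^jz^l$ of degree $a$ would give
\[(i+1)qr+(j+1)pr+(l+1)pq=pqr,\]
so that $p$ divides $i+1$, which is impossible. Thus $\uCM_0^{\Z}R$ has a tilting object for every $f$ of degree $pqr$. This applies equally to $x^p+y^q+z^r$, to $x^p+y^q$ and to $x^p$.

For $a<0$, Theorem \ref{negative} gives the following criterion: if at most one variable is small, then a tilting object exists if and only if $h\ge-2a$. If some variable has degree one, then the presence of two small variables violates (T2). Hence the tilting problem is also solved for all hypersurfaces with $R_1\neq0$.

\subsection{The singularities $A_\infty$ and $D_\infty$}
Let $R=k[x,y,z]/(xy)$ with arbitrary positive degrees. Then $a=-\deg z$, so a silting object always exists. Condition (T1) reads
\[\deg x+\deg y\ge2\deg z,\]
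and it implies that at most one variable is small. So this inequality holds if and only if $\uCM_0^{\Z}R$ has a tilting object.

Let $R=k[x,y,z]/(x^2-y^2z)$ with degrees $(p+q,p,2q)$, where $p,q\ge1$. Then $a=-q$, and only the non-zero-divisor $y$ can be small. So a tilting object always exists.

\subsection{Dependence on the grading}
Let $R=k[x,y,z]/(f)$, where $f\in k[x,y]$ is a non-zero form of degree $h\ge2$, $\deg x=\deg y=1$ and $\deg z=c$. Then $a=h-2-c$, and all three possibilities occur for the same ungraded ring.
\begin{itemize}
\item If $c\le h-2$, then there is no silting object.
\item If $c=h-1$, then there is a tilting object.
\item If $c\ge h$, then there is a silting object but no tilting object.
\end{itemize}
For $c=h\ge4$, condition (T1) holds and (T2) fails.

\section{Two observations on silting objects}

In this section, $\TT$ is a Hom-finite $k$-linear triangulated category. An object $M$ is \emph{silting} if $\thick M=\TT$ and $\Hom_{\TT}(M,M[n])=0$ for all $n>0$. It is \emph{tilting} if, in addition, this vanishing holds for all $n<0$. For subcategories $\mathcal X$ and $\mathcal Y$, we denote by $\mathcal X*\mathcal Y$ the class of objects $Z$ admitting a triangle $X\to Z\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$.

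The first observation is the method of universal extensions, used by Hille and Perling \cite{HP} for exceptional sequences. We include the proof, since our objects are not exceptional in general.

Let $(E_1,\ldots,E_r)$ be a sequence of objects in $\TT$. For each $i$, put $M_{i,i}:=E_i$. For $j=i-1,\ldots,1$, define $M_{i,j}$ successively by a triangle
\begin{equation}\label{extension}
E_j^{\oplus m}\to M_{i,j}\to M_{i,j+1}\xrightarrow{\phi}E_j^{\oplus m}[1],
\end{equation}
where the components of $\phi$ form a basis of $\Hom_{\TT}(M_{i,j+1},E_j[1])$. We call $M:=\bigoplus_{i=1}^rM_{i,1}$ the \emph{universal extension} of the sequence.

\begin{proposition}\label{universal}
Assume that $\TT=\thick\{E_1,\ldots,E_r\}$ and that the following hold.
\begin{itemize}
\item[(E1)] $\Hom_{\TT}(E_i,E_j[n])=0$ for all $i,j$ and all $n\ge2$.
\item[(E2)] $\Hom_{\TT}(E_i,E_j[1])=0$ for all $i\le j$.
\end{itemize}
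Then $M$ is a silting object. It is a tilting object if the following also holds.
\begin{itemize}
\item[(E3)] $\Hom_{\TT}(E_i,E_j[n])=0$ for all $i,j$ and all $n<0$.
\end{itemize}
\end{proposition}

\begin{proof}
We show $\Hom_{\TT}(M_{i,j},E_l[1])=0$ for all $l\ge j$ by descending induction on $j$. For $j=i$ this is (E2). For $j<i$, the triangle \eqref{extension} gives an exact sequence
\[\Hom_{\TT}(E_j^{\oplus m},E_l)\to\Hom_{\TT}(M_{i,j+1},E_l[1])\to\Hom_{\TT}(M_{i,j},E_l[1])\to0,\]
where the last zero comes from (E2). If $l>j$, then the second term vanishes by induction. If $l=j$, then the first map is surjective by the choice of $\phi$. This proves the claim.

Since $M$ is an iterated extension of the $E_l$, we obtain $\Hom_{\TT}(M,M[1])=0$. The vanishing in the other degrees is inherited from (E1) and (E3). Finally, $E_i\in\thick M$ follows from \eqref{extension} by induction on $i$.
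\end{proof}

The second observation is our tool for proving non-existence. Related arguments appear in the study of graded centres, see \cite{KY}.

\begin{proposition}\label{natural}
Let $M\in\TT$ be a silting object, and let $G:\TT\to\TT$ be a triangle functor such that $\Hom_{\TT}(M,GM[n])=0$ for all $n\le0$. Then every natural transformation $\eta:\mathrm{id}\to G$ of additive functors is zero.
\end{proposition}

\begin{proof}
By \cite[Proposition 2.17]{AI}, each object is a direct summand of an object
\[X\in\add M[p]*\add M[p+1]*\cdots*\add M[q]\]
for some $p\le q$. It suffices to prove $\eta_X=0$, and we use induction on $q-p$. Take a triangle $M'[p]\to X\xrightarrow{\pi}X'\to M'[p+1]$ with $M'\in\add M$ and $X'\in\add M[p+1]*\cdots*\add M[q]$, where $X'=0$ if $p=q$. Then $G\pi\circ\eta_X=\eta_{X'}\circ\pi=0$, so $\eta_X$ factors through $GM'[p]$. But $\Hom_{\TT}(M[j],GM'[p])=0$ for all $j\ge p$, and hence $\Hom_{\TT}(X,GM'[p])=0$.
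\end{proof}

\section{Proof of our results}

\subsection{Preliminaries}
Assume (R1), and write $\TT:=\uCM_0^{\Z}R$. We use the following known facts.
\begin{itemize}
\item[(F1)] Buchweitz's equivalence identifies $\TT$ with the thick subcategory of $\Dsg(R)$ generated by all $k(j)$ \cite[Proposition 4.8]{BIY}.
\item[(F2)] $\TT$ is Hom-finite and has the Serre functor $\S=(a)[d-1]$ \cite[Proposition 4.6]{BIY}.
\item[(F3)] If $\TT$ has a tilting object with endomorphism algebra $\Gamma$, then $\Gamma$ is Iwanaga-Gorenstein, and there is an equivalence $\TT\simeq\Kb(\proj\Gamma)$ under which $\S$ corresponds to $\nu=-\otimes^{\mathbf L}_\Gamma D\Gamma$ \cite[Theorem 4.7]{BIY}.
\end{itemize}

Let $A$ be a ring satisfying (R1). A \emph{complete resolution} of $X\in\mod^{\Z}A$ is an acyclic complex $C$ of graded projective modules, together with a chain map to a projective resolution of $X$ which is bijective in all sufficiently negative degrees. For $Y\in\mod^{\Z}A$, there is an isomorphism
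\begin{equation}\label{tate}
\Hom_{\Dsg(A)}(X,Y[n])\simeq H^n\Hom_A(C,Y)_0,
\end{equation}
which is functorial in $X$ and $Y$ \cite[Chapter 6]{Bu}. The right hand side is independent of the choice of $C$, even if projective modules of infinite rank are allowed \cite{Ve}. We need the following form of Buchweitz's long exact sequence.

\begin{lemma}\label{long}
Let $X\in\mod^{\Z}A$ satisfy $\Ext^i_A(X,A)=0$ for all $i\neq c$, and put $X^\dagger:=\Ext^c_A(X,A)$. Then $X$ has a complete resolution $C$ with an exact sequence
\[\Tor^A_{c-n}(X^\dagger,Y)_0\to\Ext^n_A(X,Y)_0\to H^n\Hom_A(C,Y)_0\to\Tor^A_{c-n-1}(X^\dagger,Y)_0\to\Ext^{n+1}_A(X,Y)_0\]
for each $n\in\Z$, functorial in $Y\in\mod^{\Z}A$.
\end{lemma}

\begin{proof}
Let $F\to X$ and $P\to X^\dagger$ be minimal free resolutions, and write $(-)^\vee=\Hom_A(-,A)$. There is a quasi-isomorphism $P[-c]\to F^\vee$. Its cone is an acyclic complex of finitely generated free modules. The dual of the cone is acyclic too, as $A$ has finite injective dimension. Up to shift, this dual is a complex $C$ with a degreewise split exact sequence $0\to P^\vee[c-1]\to C\to F\to0$. Thus $C$ is a complete resolution of $X$, and we apply $\Hom_A(-,Y)_0$.
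\end{proof}

Let $X,Y\in\mod^{\Z}R$ have finite length. Then $c=d$ and $X^\dagger=(DX)(-a)$, and $\Tor_i^R(X^\dagger,Y)_0$ is dual to $\Ext^i_R(Y,X(a))_0$. So we have an exact sequence
\begin{equation}\label{key}
D\Ext^{d-n}_R(Y,X(a))_0\to\Ext^n_R(X,Y)_0\to\Hom_{\TT}(X,Y[n])\to D\Ext^{d-n-1}_R(Y,X(a))_0.
\end{equation}

\subsection{Basic properties of truncated modules}
We define $N_j=R(j)/R(j)_{>0}$ in any dimension.

\begin{lemma}\label{truncation}
Under the setting (R1), let $j\ge0$ and $X,Y\in\mod^{\Z}R$.
\begin{enumerate}[\rm(a)]
\item If $X\in\mod^{\ge p}R$ and $Y\in\mod^{\le q}R$, then $\Ext^n_R(X,Y)_0$ is isomorphic to $\Ext^n_{\mod^{[p,q]}R}(X_{[p,q]},Y_{[p,q]})$ for all $n$. It vanishes if $p>q$.
\item We have $\Hom_R(N_j,Y)_0\subseteq Y_{-j}$, and $\Ext^{n+1}_R(N_j,Y)_0\simeq\Ext^n_R(R(j)_{>0},Y)_0$ for $n\ge1$.
\item If $Y\in\mod^{\le0}R$, then $\Hom_R(N_j,Y)_0=Y_{-j}$ and $\Ext^n_R(N_j,Y)_0=0$ for $n\neq0$.
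\end{enumerate}
\end{lemma}

\begin{proof}
(a) The minimal free resolution $F$ of $X$ is generated in degrees at least $p$. Hence $F_{[p,q]}$ is a projective resolution in $\mod^{[p,q]}R$, and $\Hom_R(F,Y)_0=\Hom_R(F_{[p,q]},Y_{[p,q]})_0$.

(b)(c) Apply $\Hom_R(-,Y)_0$ to $0\to R(j)_{>0}\to R(j)\to N_j\to0$, and use (a).
\end{proof}

The next computation is the place where dimension two is used.

\begin{proposition}\label{homs}
Under the setting (R1) and (R2), let $i,j\ge0$.
\begin{enumerate}[\rm(a)]
\item $\Hom_{\TT}(N_i,N_j[n])=0$ for $n\ge2$.
\item $\Hom_{\TT}(N_i,N_j[1])=0$ if $j<a$ or $R_{a+i-j}=0$.
\item For $n<0$, the space $\Hom_{\TT}(N_i,N_j[n])$ embeds in $D\Ext^{-n}_R(R(j)_{>0},N_i(a))_0$.
\item If $a\ge0$, then $\Hom_{\TT}(N_i,N_j)\simeq R_{j-i}$ and $\Hom_{\TT}(N_i,N_j[n])=0$ for $n<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{key} and Lemma \ref{truncation}(c), for each $n\neq0$ we have an embedding
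\[\Hom_{\TT}(N_i,N_j[n])\hookrightarrow D\Ext^{1-n}_R(N_j,N_i(a))_0.\]
This gives (a), and it gives (c) by Lemma \ref{truncation}(b). Moreover $\Hom_R(N_j,N_i(a))_0\subseteq(N_i)_{a-j}$. This space is zero if $j<a$, and is $R_{a+i-j}$ otherwise, which proves (b). If $a\ge0$, then $N_i(a)\in\mod^{\le0}R$, so (d) follows from \eqref{key} and Lemma \ref{truncation}(c).
\end{proof}

\begin{lemma}\label{generation}
Under the setting (R1) and (R2), the following holds in $\TT$.
\begin{enumerate}[\rm(a)]
\item $\TT=\thick\{k(j)\mid \ell\le j<\ell+s\}$ for each $\ell\in\Z$.
\item $\thick\{N_j\mid0\le j<n\}=\thick\{k(j)\mid0\le j<n\}$ for each $n\ge0$.
\item Let $a\ge0$ and $j\ge a$. If a thick subcategory contains two of $N_j$, $N_{j+L}$ and $N_{j+2L}$, then it contains the third.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\overline R:=R/(f_1,f_2)$ is artinian Gorenstein with socle in degree $s$. It has finite projective dimension, so each $\overline R(j)$ is zero in $\TT$.

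(a) If $s=0$, then $\overline R=k$ and $\TT=0$. Otherwise the composition factors of $\overline R(j)$ are $k(j)$ and $k(j-s)$, each once, and some $k(i)$ with $j-s<i<j$. So a thick subcategory containing $s$ consecutive shifts of $k$ contains the two adjacent ones. Now use (F1).

(b) The top of $N_j$ is $k(j)$, and its other composition factors are $k(i)$ with $0\le i<j$.

(c) Since $j+2L\ge s$, the module $\overline R(j+2L)$ lies in $\mod^{\le0}R$. Truncating the Koszul complex of $f_1,f_2$, we obtain an exact sequence
\[0\to N_j\to N_{j+L}^{\oplus2}\to N_{j+2L}\to\overline R(j+2L)\to0.\]
It gives a triangle $N_j\to N_{j+L}^{\oplus2}\to N_{j+2L}\to N_j[1]$ in $\TT$.
\end{proof}

\subsection{Proof of Theorem \ref{obstruction}}
(a) Let $M$ be a silting object. For $n\le0$ we have $d-1-n>0$, so (F2) gives
\[\Hom_{\TT}(M,M(a)[n])\simeq D\Hom_{\TT}(M,M[d-1-n])=0.\]
Assume that $0\neq r\in R_a$, so that $a\ge0$. Multiplication by $r$ is a natural transformation $\mathrm{id}\to(a)$ on $\TT$, and it vanishes by Proposition \ref{natural}.

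On the other hand, the module homomorphism $r:N_a\to N_a(a)$ is non-zero. By \eqref{key}, the kernel of $\Hom_R(N_a,N_a(a))_0\to\Hom_{\TT}(N_a,N_a(a))$ is a quotient of $D\Ext^d_R(N_a(a),N_a(a))_0$. This space is zero by Lemma \ref{truncation}(c), a contradiction.

(b) Put $b:=-a$. Under the equivalence in (F3), the object $k$ is a bounded complex of projective $\Gamma$-modules, and $\nu$ preserves the complexes with cohomology in non-positive degrees. Hence there is an integer $n_0$ such that
\begin{equation}\label{bound}
\Hom_{\TT}(k,\S^mk[n])=0\qquad\text{for all $m\ge0$ and $n>n_0$.}
\end{equation}

By Gulliksen's theorem \cite{Gu} (see also \cite[Section 6.3]{Av}), Tate's acyclic closure of $k$ over $R$ is a minimal free resolution. A relation of degree $h$ gives a variable of this resolution in homological degree $2$ and internal degree $h$. Its divided powers show that $\Ext^{2r}_R(k,k(-rh))_0\neq0$ for all $r\ge1$. For $2r>d$, this space embeds in $\Hom_{\TT}(k,k(-rh)[2r])$ by \eqref{key}. Taking $r=bt$, we obtain
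\[\Hom_{\TT}\bigl(k,\S^{th}k[t(2b-(d-1)h)]\bigr)\neq0\qquad\text{for all }t\gg0.\]
Now \eqref{bound} implies $2b\le(d-1)h$.\qed

\subsection{Proofs of Theorems \ref{geometric} and \ref{nonnegative}}
From now on we assume (R1) and (R2). We use Serre duality \cite[Appendix A]{DV} in the form
\begin{equation}\label{serre}
\Hom_{\Db(\qgr R)}(X,Y)\simeq D\Hom_{\Db(\qgr R)}(Y,X(a)[1])\qquad(X,Y\in\per(\qgr R)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{geometric}]
The local cohomology of $R$ is $(DR)(-a)$, placed in degree two. Therefore
\[\Hom_{\Db(\qgr R)}(R(i),R(j)[n])\simeq\begin{cases}R_{j-i}&(n=0),\\ DR_{a+i-j}&(n=1),\\ 0&\text{otherwise}.\end{cases}\]
Assume $R_a=0$. Since distinct elements of $J$ differ by more than $a$, the sequence $(R(j))_{j\in J}$ satisfies (E1), (E2) and (E3). The Koszul complex gives exact sequences
\[0\to R(j)\to R(j+L)^{\oplus2}\to R(j+2L)\to0\]
in $\qgr R$. Each residue class modulo $L$ contains two elements of $J$ with difference $L$, so our sequence generates $\per(\qgr R)$. Proposition \ref{universal} gives the tilting object.

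Conversely, let $M$ be a silting object. By \eqref{serre}, Proposition \ref{natural} applies to $G=(a)$. So each $r\in R_a$ induces the zero morphism $R\to R(a)$ in $\qgr R$, and hence $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonnegative}]
(a) Conditions (E1) and (E3) hold by Proposition \ref{homs}(a)(d). To check (E2), let $i\le j$ belong to $\{0,\ldots,a-1\}\cup J$. By Proposition \ref{homs}(b) we may assume $j\in J$. Then either $i=j$ or $j-i>a$, because $\min J=2a$. In both cases $R_{a+i-j}=0$, and Proposition \ref{homs}(b) applies.

By Lemma \ref{generation}(c), the thick subcategory generated by $(N_j)_{j\in J}$ contains $N_j$ for all $j\ge a$. So our sequence generates $\TT$ by Lemma \ref{generation}(a)(b), and the assertion follows from Proposition \ref{universal}.

(b) This follows from (a) and (F3).
\end{proof}

\subsection{Proof of Theorem \ref{negative}}
In this subsection we assume $a<0$ and put $b:=-a$. Then $\S=(-b)[1]$, and Proposition \ref{homs}(b) gives
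\begin{equation}\label{directed}
\Hom_{\TT}(N_i,N_j[1])=0\qquad\text{whenever }i-j<b.
\end{equation}

\begin{proof}[Proof of Theorem \ref{negative}(a)]
The sequence $(N_j)_{0\le j<s}$ generates $\TT$ by Lemma \ref{generation}(a)(b). It satisfies (E1) and (E2) by Proposition \ref{homs}(a) and \eqref{directed}. Apply Proposition \ref{universal}.
\end{proof}

To prove (b), we let the Tate cohomology of the diagonal bimodule act on $\TT$.

\begin{proof}[Proof of Theorem \ref{negative}(b)]
Condition (T1) is Theorem \ref{obstruction}(b). It says that $S\to R$ is bijective in degrees less than $2b$. Assume that (T2) fails. After renumbering the variables, there are $m\ge2$ and a monomial $g\in k[x_1,\ldots,x_m]$ such that $gx_1\cdots x_m$ has degree $b$. We derive a contradiction in four steps.

\emph{Step 1: a Hochschild class.} Let
\[X:=S/(x_{m+1},\ldots,x_e,S_{>\deg g}),\qquad U:=\End_k(X).\]
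By (T1), $X$ is an $R$-module of finite length, and its module structure gives a map $\rho:R\to U$ of graded $R$-bimodules. Put $A:=R\otimes_kR$. We claim that
\[\rho_*:\Tor^A_m(R,R)_b\to\Tor^A_m(R,U)_b\]
is non-zero.

For $Y=R$ and $Y=U$, we have $Y_i=0$ for all $i\le-b$. Hence the tensor factors $R$ in the Hochschild complex $Y\otimes_kR^{\otimes\bullet}$ contribute to degree $b$ only through $R_{<2b}=S_{<2b}$. So in degree $b$ we may replace $R$ by $S$ in these factors, and compute Hochschild homology by the Koszul complex $Y\otimes_k\bigwedge^\bullet V$, where $V=\langle x_1,\ldots,x_e\rangle_k$. Its differential is
\[y\otimes x_{i_0}\wedge\cdots\wedge x_{i_n}\mapsto\sum_t(-1)^t(x_{i_t}y-yx_{i_t})\otimes x_{i_0}\wedge\cdots\widehat{x_{i_t}}\cdots\wedge x_{i_n}.\]
For $Y=R$, the cycle $g\otimes x_1\wedge\cdots\wedge x_m$ defines a class $\omega$ of degree $b$. For $Y=U$, the coefficient of $x_1\wedge\cdots\wedge x_m$ in any boundary is zero, because $x_{m+1},\ldots,x_e$ annihilate $X$. Since $\rho(g)\neq0$, we have $\rho_*\omega\neq0$.

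\emph{Step 2: lifting to Tate cohomology.} The ring $A$ is Gorenstein of dimension four with $a$-invariant $2a$. Hence $\Ext^i_A(R,A)$ is $R(b)$ for $i=2$, and is zero otherwise. Lemma \ref{long} gives a complete resolution $C\to F$ of the $A$-module $R$, and exact sequences
\[H^{1-m}\Hom_A(C,Y)_0\xrightarrow{\delta_Y}\Tor^A_m(R,Y)_b\to\Ext^{2-m}_A(R,Y)_0\to H^{2-m}\Hom_A(C,Y)_0\]
which are functorial in $Y$.

We claim that $\delta_R$ is surjective. This is clear if $m>2$. If $m=2$, then the last map for $Y=R$ is the canonical map $k=\End_A(R)_0\to\End_{\Dsg(A)}(R)$. It is injective unless $R$ has finite projective dimension over $A$. In that case $k\otimes_RF$ would be a finite free resolution of $k$, although $R$ is not regular. This proves the claim. Choose a chain map $\phi:C\to R[1-m]$ with $\delta_R[\phi]=\omega$.

\emph{Step 3: a natural transformation.} Regard $C$ as an acyclic complex of projective $R$-modules through the left factor of $A$. Its cocycle modules $Z^i$ are projective for $i\ll0$, since $F\to R$ is a homotopy equivalence of complexes of left $R$-modules. So every $Z^i$ has finite projective dimension, which is at most $2$ because $R$ has injective dimension $2$. As $Z^i$ is a second syzygy of $Z^{i+2}$, it is projective. Therefore $C$ is contractible as a complex of left $R$-modules.

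It follows that, for each $Y\in\mod^{\Z}R$, the map $Y\otimes_RC\to Y\otimes_RF$ is a complete resolution of $Y$, and it is functorial in $Y$. By \eqref{tate}, the chain map $1\otimes\phi:Y\otimes_RC\to Y[1-m]$ defines a morphism
\[\eta_Y:Y\to Y[1-m]\quad\text{in }\Dsg(R).\]
These morphisms commute with all module homomorphisms. Every morphism in $\uCM_0^{\Z}R$ is represented by a homomorphism of CM modules, so $\eta$ is a natural transformation $\mathrm{id}\to[1-m]$ on $\TT$.

\emph{Step 4: the contradiction.} Since $\TT$ has a tilting object and $1-m<0$, Proposition \ref{natural} shows that $\eta$ vanishes on $\TT$. Take a CM approximation $X'\to X$. This is a module homomorphism which becomes invertible in $\Dsg(R)$, and $X'\in\TT$. Hence $\eta_X=0$. Under the adjunction $\Hom_R(X\otimes_RC,X)\simeq\Hom_A(C,U)$, the class $\eta_X$ corresponds to $[\rho\phi]$. Thus
\[0=\delta_U[\rho\phi]=\rho_*\delta_R[\phi]=\rho_*\omega,\]
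contrary to Step 1.
\end{proof}

For (c), we replace some of the $N_j$ by their images under the Serre functor.

\begin{proposition}\label{one small}
Assume that there is at most one small variable, and that an integer $h\ge2b$ satisfies the following conditions.
\begin{enumerate}[\rm(i)]
\item $\TT=\thick\{k(j)\mid-b\le j<h-b\}$.
\item If $u$ is a small variable, of degree $w$, then $u:R_{i-w}\to R_i$ is injective for all $i<h$.
\end{enumerate}
Put $N:=\bigoplus_{i=0}^{b-1}N_i$. Then the universal extension of $(N_0,\ldots,N_{h-b-1},\S N)$ is a tilting object in $\TT$.
\end{proposition}

\begin{proof}
The sequence generates $\TT$ by (i) and Lemma \ref{generation}(b). We verify (E1), (E2) and (E3).

Let $\mathbb I$ be an interval of $b$ consecutive integers. If there is no small variable, then $\mod^{\mathbb I}R$ is semisimple. Otherwise $R_{<b}=k[u]_{<b}$, so $\mod^{\mathbb I}R$ is the category of representations of a disjoint union of linearly oriented quivers of type $A$, whose arrows are given by $u$. This category is hereditary, and an object is projective if and only if all arrows act injectively. In both cases, (ii) shows that
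\begin{equation}\label{projective}
R(j)_{\mathbb I}\text{ is projective in }\mod^{\mathbb I}R\quad\text{if }j+\max\mathbb I<h.
\end{equation}

Let $0\le i,j<h-b$. Then $R(j)_{[1,b]}$ is projective and $N_i(-b)\in\mod^{\le b}R$. By Proposition \ref{homs}(c) and Lemma \ref{truncation}(a), we obtain $\Hom_{\TT}(N_i,N_j[n])=0$ for $n<0$. Together with Proposition \ref{homs}(a) and \eqref{directed}, this verifies the required conditions among the $N_j$. It also shows $\Hom_{\TT}(N,N_j[n])=0$ for all $n\neq0$. Since $b\le h-b$, Serre duality gives
\[\Hom_{\TT}(N_j,\S N[n])=0=\Hom_{\TT}(\S N,\S N[n])\qquad(n\neq0).\]

It remains to show $\Hom_{\TT}(\S N,N_j[n])=0$ for $n\neq0,1$. We have $N(-b)\in\mod^{[1,b]}R$, so all groups $\Ext^*_R(N(-b),N_j)_0$ vanish by Lemma \ref{truncation}(a). Thus \eqref{key} gives an embedding
\[\Hom_{\TT}(\S N,N_j[n])\hookrightarrow D\Ext^{2-n}_R(N_j,Y)_0,\qquad Y:=N(-2b)\in\mod^{[b+1,2b]}R.\]
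The right hand side is zero for $n\ge2$, since $Y_{-j}=0$. For $n<0$, by Lemma \ref{truncation}(b), it suffices to prove
\begin{equation}\label{last}
\Ext^l_R(R(j)_{>0},Y)_0=0\qquad(l\ge2).
\end{equation}

As $R(j)_{[1,b]}$ is projective, there is an exact sequence
\[0\to K\to F\to R(j)_{>0}\to Q\to0,\]
where $F$ is a free module generated in degrees in $[1,b]$ and $K,Q\in\mod^{>b}R$. By \eqref{projective}, $F_{[b+1,2b]}$ is projective in the hereditary category $\mod^{[b+1,2b]}R$. So is its subobject $K_{[b+1,2b]}$. Lemma \ref{truncation}(a) now gives $\Ext^{l-1}_R(K,Y)_0=0$ and $\Ext^l_R(Q,Y)_0=0$ for $l\ge2$. This implies \eqref{last}, and Proposition \ref{universal} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}(c)]
In the cases (i) and (ii), apply Proposition \ref{one small} with $h=\max\{2b,s\}$, using Lemma \ref{generation}(a).

In the case (iii), let $h$ be the degree of the relation, so that $h\ge2b$. By Eisenbud's periodicity \cite{E}, we have $k(j+h)\simeq k(j)[2]$ in $\TT$. So any $h$ consecutive shifts of $k$ generate $\TT$. Moreover $S\to R$ is bijective in degrees less than $h$. Hence Proposition \ref{one small} applies again.
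\end{proof}

\subsection{Proofs of Theorem \ref{summary} and Corollary \ref{normal}}
We need one more observation.

\begin{lemma}\label{normal small}
If $R$ is normal, not regular, and $a<0$, then there is at most one small variable.
\end{lemma}

\begin{proof}
Order the variables by increasing degree, and assume that $x_1$ and $x_2$ are small. Since $R$ is a domain, $R/(x_i)$ is a Gorenstein ring of dimension one with $a$-invariant $a+\deg x_i<0$ for $i=1,2$. By \cite[Lemma 4.11(a)]{BIY}, its graded total quotient ring has degree zero part $k$, and hence has no non-trivial homogeneous idempotent. So there is a unique prime ideal $\pp_i$ which is minimal over $(x_i)$.

If $\pp_1=\pp_2$, then the divisors of $x_1$ and $x_2$ are multiples of the same prime divisor. By normality, one of $x_1,x_2$ divides the other. This contradicts the minimality of the presentation.

If $\pp_1\neq\pp_2$, then $x_1,x_2$ is a regular sequence, and $R/(x_1,x_2)$ has its socle in degree $a+\deg x_1+\deg x_2<\deg x_1$. Thus $R/(x_1,x_2)=k$ and $R$ is regular, a contradiction.
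\end{proof}

\begin{proof}[Proof of Theorem \ref{summary}]
(a) Combine Theorems \ref{obstruction}(a), \ref{nonnegative} and \ref{negative}(a).

(b) Necessity follows from (a), so assume $R_a=0$. If $a\ge0$, use Theorem \ref{nonnegative}. If $a=-1$, use Theorem \ref{negative}(c)(i). If $R$ is normal and $a<0$, then either $R$ is regular and $\TT=0$, or Lemma \ref{normal small} and Theorem \ref{negative}(c)(i)(ii) apply.

(c) We may assume that $R$ is not regular, and that $x_1$ is a non-zero-divisor of degree one. If $a\ge0$, then $R_a\neq0$ and $R_{-a-1}=0$, so both conditions fail. If $a=-1$, then both hold.

Let $b:=-a\ge2$. If $x_1$ is the only small variable, then $R_{b-1}=kx_1^{b-1}$, and a tilting object exists by Theorem \ref{negative}(c)(ii). If $x_2$ is another small variable, of degree $w$, then $x_1^{b-1}$ and $x_1^{b-1-w}x_2$ are linearly independent in $R_{b-1}$. Moreover $x_1^{b-w}x_2$ violates (T2), so there is no tilting object.
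\end{proof}

\begin{proof}[Proof of Corollary \ref{normal}]
Since $R$ is an isolated singularity, we have $\TT=\uCM^{\Z}R$. Each of (b) and (c) gives a tilting object, and hence implies (a).

Assume (a). By (F1), $\Db(\mod^{\Z}R)$ is generated by the free modules and the modules of finite length. So $\Db(\qgr R)=\per(\qgr R)$, and \eqref{serre} shows that $\qgr R$ is hereditary. We use the following fact.
\begin{itemize}
\item[$(*)$] If $X\in\Db(\qgr R)$ satisfies $\Hom(X,X[n])=0$ for all $n\neq0$, then its non-isomorphic indecomposable summands can be ordered to form a strong exceptional collection.
\end{itemize}
Indeed, these summands are shifts $H[n]$ of objects $H\in\qgr R$, and non-zero morphisms cannot decrease $n$. Among the summands with the same $n$, the lemma of Happel and Ringel \cite[Section 4]{HR} shows that each non-zero morphism is a monomorphism or an epimorphism, and that there is no cycle of non-zero non-isomorphisms.

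If $a<0$, then $\TT$ is equivalent to a full triangulated subcategory of $\Db(\qgr R)$ by Orlov's theorem \cite{O}. So (b) follows by applying $(*)$ to a tilting object given by Theorem \ref{summary}(b).

Let $a\ge0$, and let $M$ be the tilting object of Theorem \ref{nonnegative}. By Proposition \ref{homs}(b), no $N_j$ with $j<a$ is added in the triangles \eqref{extension}. Hence
\[M=N_0\oplus\cdots\oplus N_{a-1}\oplus M',\]
where $M'$ is an iterated extension of objects $N_j$ with $j\ge a$. By Proposition \ref{homs}(d), $(N_0,\ldots,N_{a-1})$ is a strong exceptional collection, and $\Hom_{\TT}(M',N_j)=0$ for $j<a$. It remains to see that $(*)$ applies to $M'$. Put
\[\UU:=\Db(\mod^{\ge1}R)\cap\Db(\mod^{\ge a}R)^*,\qquad(-)^*:=\mathbf{R}\!\Hom_R(-,R).\]
By \cite[Theorem 3.1(a)(b)]{BIY}, the natural functors from $\UU$ to $\Dsg(R)$ and to $\Db(\qgr R)$ are fully faithful. The non-zero cohomology modules of $(R(j)_{>0})^*$ are $R(-j)$ and $(DN_j)(-a)$, so $R(j)_{>0}\in\UU$ for $j\ge a$. Since $N_j\simeq R(j)_{>0}[1]$ in $\TT$, the object $M'$ lies in the image of $\UU$. This proves (b).

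In both cases, the endomorphism algebra $\Gamma$ of the resulting basic tilting object is triangular with division algebras on the diagonal. So it has finite global dimension, and (c) follows from (F3).
\end{proof}

\end{document}
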